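# Mixing measures of infinite entropy for every transcendental entire function

Claude

*Autonomous unpublished manuscript*

**Abstract.** For three classes of transcendental entire functions, Arosio, Benini, Fornæss and Peters constructed mixing measures of infinite entropy to which weighted preimages equidistribute. We give one short proof that works for every transcendental entire function. It also gives equidistribution of periodic points.

## 1. Introduction

Let $f$ be a transcendental entire function with Julia set $J$. Let $E$ be the set of points with finite backward orbit. It has at most one point, and $f^{-1}(E)\subset E$.

A *weight* is a Borel function $Q:\mathbb C\to[0,1]$ that vanishes on $E$ and satisfies $\sum_{f(z)=w}Q(z)=1$ for all $w\notin E$. Put
$$Q_n(z)=\prod_{j=0}^{n-1}Q(f^j(z)),\qquad Q^n_w=\sum_{f^n(z)=w}Q_n(z)\,\delta_z,\qquad P_n=\sum_{f^n(z)=z}Q_n(z)\,\delta_z .$$
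These sums are taken without multiplicity. In [1], $Q(z)$ and $Q_n(z)$ are written $Q(w,z)$ and $Q^n(w,z)$. Weak convergence is tested against bounded continuous functions.

**Previous results.** For rational maps, preimages and periodic points equidistribute to the measure of maximal entropy (Lyubich [10], Freire–Lopes–Mañé [9]). Every transcendental entire function has an ergodic measure of positive entropy (Christensen–Fischer [6]) and has infinite topological entropy (Wendt [12], Benini–Fornæss–Peters [2]).

The best previous result on measures of infinite entropy that I know of is due to Arosio, Benini, Fornæss and Peters [1, Theorems 1.2 and 1.3]. They treat three classes:

1. elementary strongly polynomial-like maps;
2. certain Baker–Bishop maps;
3. disjoint-type maps that have finitely many tracts and are finite compositions of maps of finite order.

They prove (i) and (ii) below for class (1). For classes (2) and (3) they prove (i), (iii), and (ii) for $w$ in a subset of $J\setminus E$.

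**Theorem.** *Every transcendental entire function $f$ has infinitely many invariant Borel probability measures $\mu$, each with a weight $Q$, such that:*

*(i) $\mu$ is mixing, $h_\mu(f)=\infty$, and $\operatorname{supp}\mu=J$;*

*(ii) $Q^n_w\to\mu$ weakly for every $w\in\mathbb C\setminus E$;*

*(iii) $P_n\to\mu$ weakly.*

**What is new.** The theorem contains both main theorems of [1], with all the starting points $w$ allowed there (in class (1), $E$ is empty). It answers the question in [1, §1.3] of whether an ergodic measure of infinite entropy always exists. It also gives measures satisfying (iii) in class (1), where [1] does not obtain periodic equidistribution.

The proof in [1] builds and perturbs a countable Markov chain, embeds it in classes (2) and (3) by two different geometric constructions, and treats class (1) by an equicontinuity argument. Here we count inverse branches on one small disc and compose them independently at random. Mixing, (ii) and (iii) then follow from a single renewal lemma.

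Our weights may vanish and need not be continuous. The theorems of [1] ask only for probability vectors, although the particular weights built there for class (1) are continuous and positive.

**Borrowed ideas.** Lemma 1 is a variant of [2, Theorem 1.1], with a short proof by rescaling (compare [12]). Counting inverse branches by critical values and area comes from [9, 10, 5]. Prime loops are modelled on the canonical induced map of Przytycki and Rivera-Letelier [11]. The measure comes from the usual Kakutani tower construction.

**Tools.** Besides textbook complex analysis and probability, we use the following classical facts.

**(A)** $J$ is unbounded, perfect and completely invariant. If an open set $U$ meets $J$ and $K\subset\mathbb C\setminus E$ is compact, then $f^m(U)\supset K$ for all large $m$. See [3] and [4, Lemma 2.2].

**(B)** *The renewal theorem* ([7], [8, Ch. XIII]). Let $(q_k)_{k\ge1}$ be a probability vector with finite mean $\ell$ and $\gcd\{k:q_k>0\}=1$. Suppose $v_n=r_n+\sum_{k<n}q_kv_{n-k}$ for $n\ge1$, where $r_n\ge0$ and $\sum r_n<\infty$. Then $v_n\to\ell^{-1}\sum r_n$.

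**(C)** *The portmanteau theorem.* Measures $\pi_n$ converge weakly to a probability measure $\mu$ if $\pi_n(\mathbb C)\to1$ and $\liminf\pi_n(U)\ge\mu(U)$ for all open $U$.

## 2. Many inverse branches

Let $\Omega$ be the set of points with infinitely many preimages. It is disjoint from $E$, and by Picard's theorem it omits at most one point. Since $J$ is uncountable, we may conjugate by a translation so that
$$0\in J\cap\Omega,\quad\text{and }0\text{ is not a critical value of any iterate of }f.$$

**Lemma 1.** *For every compact $K_0\subset\Omega$ and every $N\ge1$ there is a compact set $K$ with $K_0\subset K\subset\Omega$, each point of which has at least $N$ preimages in $K$, counted with multiplicity.*

*Proof.* Put $\varepsilon=1/(2N+2)$, $\Delta_R=\overline{D(0,R)}$ and $B(u)=D(u,\varepsilon|u|/2)$.

If $\Omega=\mathbb C$, we may assume that for each large $R$ some $u_R\in\Delta_R$ has fewer than $N$ preimages in $\Delta_R$, since otherwise $K=\Delta_R$ works. Then $u_R\to\infty$, because every point has a neighbourhood whose points all have $N$ preimages in one fixed disc. If $\Omega=\mathbb C\setminus\{u\}$, increase $N$ so that $u$ has fewer than $N$ preimages and $B(u)\cap K_0=\emptyset$, and put $u_R=u$. In both cases $K=\Delta_R\setminus B(u_R)$ satisfies $K_0\subset K\subset\Omega$ for large $R$.

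Suppose that, along a sequence $R\to\infty$, some $v_R\in K$ has fewer than $N$ preimages in $K$. Consider the annuli
$$j\varepsilon R<|z|<(j+1)\varepsilon R,\qquad 1\le j\le 2N+1.$$
At most two of them meet $B(u_R)$, and at most $2N-2$ others contain a preimage of $u_R$ or $v_R$. So, along a subsequence and for a fixed $j$, the functions
$$h_R(z)=\frac{f(Rz)-u_R}{v_R-u_R}$$
omit $0$ and $1$ on $j\varepsilon<|z|<(j+1)\varepsilon$. By Montel's theorem they form a normal family.

Let $c=(j+\frac12)\varepsilon$. Since $f$ is transcendental, $\max_{|z|=c}|h_R|\to\infty$. By normality, $h_R\to\infty$ uniformly on this circle. As $|v_R-u_R|\ge\varepsilon|u_R|/2$, we get $|f-u_R|>|u_R|$ on $|z|=cR$ for large $R$. By Rouché's theorem, $f$ has as many zeros in $D(0,cR)$ as $f-u_R$, hence fewer than $N$. This contradicts $0\in\Omega$. ∎

For $r>0$ write $D_n=D(0,r+r/n)$.

**Lemma 2.** *Let $F$ be a nonconstant entire function and let $R,\eta>0$. There is a constant $C$, independent of $r$ and $n$, with the following property. In any family of univalent maps $g:D_n\to D(0,R)$ with disjoint images, all but at most $Cn^4$ members satisfy:*

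*whenever $|z|\le R$ and $F(z)=g(0)$, there is a holomorphic lift $\tilde g:D_{n+1}\to D(z,\eta)$ with $F\circ\tilde g=g$ and $\tilde g(0)=z$.*

*Proof.* There is $\delta>0$ such that, for $|z|\le R$, the component $G_z$ of $F^{-1}(D(F(z),\delta))$ containing $z$ lies in $D(z,\eta)$. Indeed, each $z_0$ is the centre of a circle of radius less than $\eta/2$ on which $F\ne F(z_0)$. So one $\delta$ works for all $z$ near $z_0$, and compactness applies.

The map $F:G_z\to D(F(z),\delta)$ is proper. It is therefore a covering away from the finite set $Z$ of critical values of $F|_{D(0,R+\eta)}$. So $g$ has the required lifts if $g(D_{n+1})\subset D(g(0),\delta)\setminus Z$.

At most $\#Z$ of the images meet $Z$. The radii of $D_n$ and $D_{n+1}$ differ by at least $r/(2n^2)$, so the mean value inequality for $|g'|^2$ gives
$$\sup_{D_{n+1}}|g-g(0)|\le 2r\sup_{D_{n+1}}|g'|\le4n^2\sqrt{\operatorname{area}g(D_n)/\pi}.$$
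The areas sum to at most $\pi R^2$. So the right side is at least $\delta$ for at most $16n^4R^2/\delta^2$ maps. ∎

A *branch of order* $|g|=n$ on a disc is a holomorphic map $g$ with $f^n\circ g=\mathrm{id}$. Branches are univalent. Two branches of the same order on the same disc are equal or have disjoint images, because $f^n$ is locally injective on their images.

A *loop* on a disc $X$ is a branch $s$ on $X$ of order at least $1$ such that $s(X)\Subset X$, and each set $f^j(s(X))$ with $0<j<|s|$ is either relatively compact in $X$ or disjoint from $X$. It is a *first-return loop* if all these sets are disjoint from $X$.

**Proposition 3.** *There is a disc $X\subset\Omega$ centred at $0$ such that:*

*(a) every open set $U\subset X$ meeting $J$ contains the images of two loops of consecutive orders;*

*(b) for every $M$ there is $n\ge1$ for which there are at least $e^{Mn}$ first-return loops of order at most $n$.*

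*Proof. Step 1: branches that stay away from $0$.* The map $f$ has bounded valence on $D(0,2)$. So Lemma 1 gives compact sets $\{0\}\subset K_2\subset K_3\subset\dots\subset\Omega$ such that each point of $K_N$ has at least $N$ preimages in $K_N\setminus D(0,2)$. For points in the backward orbit of $0$, these preimages are distinct.

Let $A_N=\{z:1<|z|<1+\max_{\zeta\in K_N}|\zeta|\}$. Let $\mathcal B_N(n)$ be the set of branches $g$ of order $n$ on $D_n$ with
$$g(0)\in K_N\quad\text{and}\quad f^j(g(D_n))\subset A_N\ \text{ for }0\le j<n.$$
This set is finite; let $\beta_N(n)$ be its cardinality. Lemma 2, with $F=f$ and $\eta=1$, gives
$$\beta_N(n+1)\ge N\bigl(\beta_N(n)-C_Nn^4\bigr),\tag{1}$$
where $C_N$ does not depend on $r$.

Choose $n_0$ with $\sum_{n\ge n_0}C_2n^42^{-n}<1/2$. The point $0$ has at least $2^{n_0}$ backward orbits of length $n_0$ in $K_2\setminus D(0,2)$, none containing a critical point. So we can fix $r<1$ so small that $\beta_2(n_0)\ge2^{n_0}$ and $D(0,r)\subset\Omega$. Then (1) gives $\beta_2(n)\ge2^{n-1}$ for $n\ge n_0$. Since $\beta_N\ge\beta_2$, another use of (1) gives $\liminf_n\beta_N(n+1)/\beta_N(n)\ge N$. Hence
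$$\beta_N(n)/n^4\to\infty\quad\text{and}\quad\beta_N(n)/(N-1)^n\to\infty\qquad(N\ge2).\tag{2}$$

*Step 2: bringing them back.* Choose discs $V_2,V_3,\dots$ centred on $J$ such that every open set meeting $J$ contains $V_N$ for infinitely many $N$.

Fix $N$, and let $V'$ be the disc concentric with $V_N$ of half the radius. By (A), $f^m(V')\supset K_N$ for some $m\ge1$. Take $\eta$ so small that every disc $B$ of radius $2\eta$ centred in $V'$ lies in $V_N$, and the set of radii
$$I(B)=\{|f^j(z)|:z\in\overline B,\ 0\le j<m\}$$
has length less than $2^{-N-1}r$.

By Lemma 2 with $F=f^m$, all but $O(n^4)$ of the $g\in\mathcal B_N(n)$ have a lift $\tilde g$ with image in a disc $D(z,\eta)$, $z\in V'$. Cover $V'$ by finitely many discs of radius $\eta$ centred in $V'$. By (2) and the pigeonhole principle, for each large $n$ a single disc $B$ as above contains the images of the lifts of at least $(N-1)^n$ different $g$. Select such a disc and such lifts for two consecutive values $n\ge m$.

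*Step 3: the choice of $X$.* Over all $N$, the selected sets $I(B)$ have total length less than $r$. Choose $r_0\in(0,r)$ outside all of them, and put $X=D(0,r_0)$.

Suppose $V_N\subset X$. Then every lift $\tilde g$ selected for $N$ is a loop on $X$ of order $n+m$. Indeed, for $0\le j<m$ the set $f^j(\tilde g(X))$ lies in the compact connected set $f^j(\overline B)$, which misses $\partial X$. For $m\le j<n+m$ it lies in $A_N$, which misses $X$. This proves (a).

Now take the largest $j<m$ with $f^j(\tilde g(X))\subset X$. Then $f^j\circ\tilde g$ is a first-return loop with order in $(n,2n]$, and it determines $g$. So there are at least $(N-1)^n$ first-return loops of order at most $2n$. Since $N$ can be arbitrarily large, (b) follows. ∎

## 3. Prime loops and their probabilities

From now on all loops are on $X$. A composition of loops is a loop. Call a loop *prime* if it is not a composition of two loops. The letter $a$ always denotes a prime.

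The *tails* of a loop $s$ are those maps $f^j\circ s$, $1\le j\le|s|$, whose images meet $X$. Each tail is a loop of smaller order or the identity. A first-return loop has only the identity as a tail, so it is prime.

**Lemma 4.** *If $s,t$ are loops with $|t|<|s|$ and their images meet, then $s=t\circ s'$ for a loop $s'$. Distinct primes have disjoint images, and every loop is uniquely a composition of primes.*

*Proof.* Suppose $s(x)=t(y)$. Then $s'=f^{|t|}\circ s$ maps $x$ to $y\in X$, so it is a loop. The branches $s$ and $t\circ s'$ have the same order and agree at $x$, so they are equal. Thus primes whose images meet have the same order, and hence coincide. Factorizations exist by induction on the order. They are unique because primes are injective and have disjoint images. ∎

Given numbers $p_a>0$, put $p_{\mathrm{id}}=1$ and $p_s=p_{a_1}\cdots p_{a_k}$ for $s=a_1\circ\dots\circ a_k$. Let
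$$\kappa_a=\min\{p_t:t\text{ is a tail of }a\}\le1.$$

**Lemma 5.** *Fix a prime $b$. For each $\varepsilon\in(0,\frac12)$ there is a probability vector $(p_a)$ with all $p_a>0$ such that*
$$\sum_{a\ne b}\frac{|a|\,p_a}{\kappa_a}\le2\varepsilon,\qquad\sum_ap_a\log\frac1{p_a}=\infty.\tag{3}$$

*Proof.* By Proposition 3(b), we can successively choose disjoint finite families $\mathcal F_1,\mathcal F_2,\dots$ of first-return loops, and integers $n_k$, such that the loops in $\mathcal F_k$ have order at most $n_k$ and $\log\#\mathcal F_k\ge2^kn_k$. For $a\in\mathcal F_k$ we have $\kappa_a=1$, and we put
$$p_a=\frac{\varepsilon}{2^kn_k\,\#\mathcal F_k}.$$
Then $\mathcal F_k$ contributes at most $\varepsilon2^{-k}$ to $\sum|a|p_a/\kappa_a$, and at least $\varepsilon$ to $\sum p_a\log(1/p_a)$.

Number the remaining primes by $i=1,2,\dots$, and give the $i$-th one the value $p_a=\varepsilon2^{-i}\kappa_a/|a|$. This is a definition by induction on $|a|$, because $\kappa_a$ involves only primes of smaller order. Now $\sum p_a\le\sum|a|p_a/\kappa_a\le2\varepsilon<1$. Finally, increase $p_b$ until $\sum p_a=1$. This decreases no $\kappa_a$. ∎

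Fix such a vector, and put $\ell=\sum|a|p_a<\infty$.

## 4. The measure

Let $a_1,a_2,\dots$ be independent random primes with law $(p_a)$, and let $t_k=a_1\circ\dots\circ a_k$. Then $t_{k+1}(X)\Subset t_k(X)$. By the Schwarz–Pick lemma, each loop is a strict contraction of the hyperbolic metric of $X$, with image of finite diameter. Almost surely $b$ occurs infinitely often, so the sets $t_k(X)$ shrink to a point $Y$. We have $Y=\lim t_k(0)\in J$.

Let $\nu$ be the law of $Y$. If a loop $t$ has $k$ prime factors, then by Lemma 4, $Y\in t(X)$ exactly when $t_k=t$. Hence
$$\nu|_{t(X)}=p_t\,t_*\nu.\tag{4}$$

Write $\sum_{a,j}$ for the sum over all primes $a$ and all $1\le j\le|a|$. For a Borel set $U$, put $U_{a,j}=a(X)\cap f^{-j}(U)$ and define
$$\mu(U)=\frac1\ell\sum_{a,j}\nu(U_{a,j}).\tag{5}$$
This is a probability measure carried by $J$. By (4), the terms with $j=|a|$ sum to $\nu(U)$, and so would the terms with $j=0$. Therefore $\mu$ is invariant and $\nu\le\ell\mu$.

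**Support.** Let $U$ be an open set meeting $J$. By (A), some $X\cap f^{-n}(U)$ meets $J$. By Proposition 3(a), it contains $t(X)$ for a loop $t$. So $\mu(U)=\mu(f^{-n}U)\ge p_t/\ell>0$, and $\operatorname{supp}\mu=J$.

**Infinitely many measures.** The bounded set $\bigcup_{j=1}^{|b|}f^j(b(X))$ does not depend on $\varepsilon$. Its complement has measure at most $2\varepsilon$, by (3) and (5). This measure is positive because $J$ is unbounded. So letting $\varepsilon\to0$ produces infinitely many different $\mu$.

**Entropy.** Let $\xi$ be the partition of $\mathbb C$ into finitely many of the sets $a(X)$ and the complement of their union. Put $\xi^n=\bigvee_{j<n}f^{-j}\xi$, $T_0=0$ and $T_i=|t_i|$. Since $f^{T_i}(Y)\in a_{i+1}(X)$, the elements $\alpha_i$ of $\xi$ containing $f^{T_i}(Y)$ are independent, each with entropy $H_\nu(\xi)$.

Given $k$, let $n=\lceil2\ell k\rceil$. The random set $S=\{T_0,T_1,\dots\}\cap[0,n)$ takes at most $2^n$ values. When $\#S\ge k$, the set $S$ and the element of $\xi^n$ containing $Y$ determine $\alpha_0,\dots,\alpha_{k-1}$. Hence
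$$kH_\nu(\xi)\le H_\nu(\xi^n)+n\log2+\mathbb P(\#S<k)\,k\log\#\xi.$$
The probability tends to $0$ by the law of large numbers. Also $H_\nu(\xi^n)\le\ell H_\mu(\xi^n)$, by concavity of entropy and $\nu\le\ell\mu$. Dividing by $k$ and letting $k\to\infty$ gives
$$H_\nu(\xi)\le2\ell\bigl(\ell\,h_\mu(f)+\log2\bigr).$$
By (3), the left side can be made arbitrarily large. So $h_\mu(f)=\infty$.

The three remaining assertions all come from the next lemma.

**Lemma 6.** *Let $\lambda_1,\lambda_2,\dots$ be measures carried by $\bigcup_a a(X)$. Suppose that*
$$\lambda_n(t(X))=p_t\,\lambda_{n-|t|}(X)\quad\text{for all loops }t\text{ and all }n>|t|,\tag{6}$$
*and that $c=\sum_{a,j}\lambda_j(a(X))$ is finite. Then $\lambda_n(X)\to c/\ell$, and $\liminf\lambda_n(O)\ge c\,\nu(O)/\ell$ for every open set $O$.*

*Proof.* We have
$$\lambda_n(X)=\sum_{|a|\ge n}\lambda_n(a(X))+\sum_{|a|<n}p_a\lambda_{n-|a|}(X).$$
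The first term, summed over $n$, gives $c$. By Proposition 3(a), the orders of the primes have greatest common divisor $1$. So (B) gives $\lambda_n(X)\to c/\ell$, and then (6) gives $\lambda_n(t(X))\to cp_t/\ell$.

The loops with $k$ prime factors have disjoint images, so Fatou's lemma gives
$$\liminf_n\lambda_n(O)\ge\frac c\ell\,\mathbb P\bigl(t_k(X)\subset O\bigr).$$
As $k\to\infty$, this probability tends to $\mathbb P(Y\in O)=\nu(O)$. ∎

**Mixing.** Let $B$ be a Borel set, and let $\lambda_n$ be the restriction of $\nu$ to $f^{-n}(B)$. Then (6) follows from (4), and $c=\ell\mu(B)$. For open $U$, Lemma 6 and Fatou's lemma give
$$\liminf_n\mu(U\cap f^{-n}B)=\liminf_n\frac1\ell\sum_{a,j}\lambda_{n+j}(U_{a,j})\ge\mu(U)\mu(B).$$
By outer regularity of $\mu$, the inequality extends to all Borel sets $U$. Applying it also to $\mathbb C\setminus U$ gives $\mu(U\cap f^{-n}B)\to\mu(U)\mu(B)$. This completes the proof of (i).

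## 5. The weight, and equidistribution of preimages

We first write $p_s$ as a product along orbits, and then normalize.

Let $s^-$ be the tail of $s$ of largest order. Define
$$\psi=\begin{cases}p_a/p_{a^-}&\text{on }a(X),\text{ for each prime }a,\\ 0&\text{on the rest of }X,\\ 1&\text{outside }X,\end{cases}\qquad\qquad\psi_n=\prod_{j=0}^{n-1}\psi\circ f^j.$$
Each set $f^j(a(X))$ with $j\le|a|$ lies in $X$ or misses $X$. So $s=a\circ t$ implies $s^-=a^-\circ t$, and hence $\psi=p_s/p_{s^-}$ on $s(X)$ for every loop $s$. The product $\psi_j$ therefore telescopes. For $1\le j\le|s|$ it is constant on $s(X)$, equal to $p_s/p_t$ for some tail $t$ of $s$, and
$$\psi_{|s|}=p_s\quad\text{on }s(X).\tag{7}$$

For $\varphi\ge0$ put $L\varphi(w)=\sum_{f(z)=w}\psi(z)\varphi(z)$. Since $f^j$ is injective on $s(X)$ for $j\le|s|$, we obtain
$$L^{|s|}1_{s(X)}=p_s1_X,\qquad L^j1_{a(X)}\le p_a/\kappa_a\quad(1\le j\le|a|).\tag{8}$$
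Define
$$\rho=\sum_{a,j}L^j1_{a(X)}.$$
This function is bounded, by (3) and (8). It is positive exactly on the open set $W=\bigcup_{a,j}f^j(a(X))$, which contains $X$. Moreover $L\rho=\rho$, because
$$\sum_aL^{|a|+1}1_{a(X)}=\sum_ap_aL1_X=L1_X=\sum_aL1_{a(X)}.$$

Since $X\cap E=\emptyset$, (A) gives $\bigcup_{n\ge0}f^n(X)=\mathbb C\setminus E$. In particular $W\cap E=\emptyset$. For $w\notin E$, let $\tau(w)$ be the least $n$ with $w\in f^n(X)$. Define $Q$ on the preimages $z$ of a point $w$ as follows.

- If $w\in W$, put $Q(z)=\psi(z)\rho(z)/\rho(w)$.
- If $w\notin W\cup E$, it has a nonempty finite set of preimages in the bounded set $f^{\tau(w)-1}(X)$. Give the lexicographically first one weight $1$, and all other preimages weight $0$.
- If $w\in E$, put $Q(z)=0$.

Since $L\rho=\rho$, this is a weight. The same identity shows that $\psi(z)\rho(z)>0$ implies $f(z)\in W$. So $Q\cdot(\rho\circ f)=\psi\rho$ everywhere, and by induction
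$$Q_n(z)\,\rho(f^n(z))=\psi_n(z)\,\rho(z).\tag{9}$$

*Proof of (ii).* If $w\notin W\cup E$, its only preimage of positive weight has smaller $\tau$. Hence there are $k$ and $w'\in W$ with $Q^n_w=Q^{n-k}_{w'}$ for all $n>k$. So we may assume $w\in W$.

Put
$$\lambda_n=\sum_{z\in X,\ f^n(z)=w}\psi_n(z)\,\delta_z.$$
These measures are carried by $\bigcup a(X)$. They satisfy (6) by (8), and $c=\rho(w)$. For open $U$, (9) and the definition of $\rho$ give
$$\rho(w)\,Q^n_w(U)=L^n(\rho1_U)(w)=\sum_{a,j}L^{n+j}1_{U_{a,j}}(w)=\sum_{a,j}\lambda_{n+j}(U_{a,j}).$$
By Lemma 6, Fatou's lemma and (5), $\liminf Q^n_w(U)\ge\mu(U)$. Now apply (C). ∎

## 6. Periodic points

Each loop $s$ has a unique fixed point $z_s\in X$, and $f^{|s|}(z_s)=z_s$. By (7) and (9), $Q_{|s|}=p_s$ at $z_s$, and hence on its whole cycle.

**Lemma 7.** *Suppose $f^n(z)=z$ and $Q_n(z)>0$. Then $z=f^j(z_s)$ for exactly one pair $(s,j)$ such that $s=a_1\circ\dots\circ a_k$ is a loop of order $n$ and $1\le j\le|a_1|$.*

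*Proof.* Extend $z_i=f^i(z)$ periodically to $i\in\mathbb Z$. The cycle avoids $E$. It meets $W$, since otherwise $\tau(z_{i-1})<\tau(z_i)$ for all $i$. It therefore meets $X$, and (9) shows that $\psi>0$ on the cycle.

So each $z_i\in X$ lies in $a(X)$ for a unique prime $a$, and $z_i=a(z_{i+|a|})$ with $z_{i+|a|}\in X$. Attach to such an $i$ the interval $I_i=\{i+1,\dots,i+|a|\}$. These intervals have bounded lengths and cover $\mathbb Z$.

They are also nested or disjoint. Indeed, suppose $i<i'<i+|a|$ and $z_{i'}\in X$. Then $f^{i'-i}\circ a$ is a loop whose image contains $z_{i'}$. Its first prime factor is the prime attached to $i'$, so $I_{i'}\subset I_i$.

The maximal intervals thus form an $n$-periodic partition of $\mathbb Z$. It is the only partition into intervals $I_i$. For if $I_i$ is maximal, any of our intervals that contains $i+1$ lies in $I_i$, so it starts at $i+1$ and equals $I_i$.

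Finally, the pairs $(s,j)$ in the statement correspond bijectively to the $n$-periodic partitions into intervals $I_i$. A pair gives a partition by laying out the prime factors of $s$ periodically, starting with $I_{-j}$. Conversely, given a partition, let $I_{-j}$ be the interval containing $0$, and let $s$ be the composition of the primes of the intervals that make up $\{1-j,\dots,n-j\}$. Then $s(z_{-j})=s(z_{n-j})=z_{-j}$, so $z_s=z_{-j}$. ∎

*Proof of (iii).* Put $\lambda_n=\sum_{|s|=n}p_s\delta_{z_s}$. By Lemma 4, these measures satisfy (6), and $c=\sum p_a=1$. Lemma 7 says that
$$P_n(U)=\sum_{a,j}\lambda_n(U_{a,j}).$$
By Lemma 6 and Fatou's lemma, $\liminf P_n(U)\ge\mu(U)$ for open $U$. The ratios $\lambda_n(a(X))/p_a$ are bounded uniformly in $a$ and $n$, and tend to $1/\ell$. So, by dominated convergence,
$$P_n(\mathbb C)=\sum_a|a|\,\lambda_n(a(X))\to1.$$
Now apply (C). This completes the proof of the theorem. ∎

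**Remark** (not needed above). As in [1], the measure is stationary for its weight: $\int Q^1_w\,d\mu(w)=\mu$. To see this, put $T\varphi=L(1_{\mathbb C\setminus X}\varphi)$ and $\sigma(\varphi)=\sum_{k\ge0}\nu(T^k\varphi)$. If $a^-=f^j\circ a$, then (4) gives
$$\sigma(L(1_{a(X)}\varphi))=\nu(L^j(1_{a(X)}\varphi))=\nu(1_{a(X)}\varphi).$$
Summing over $a$ and adding $\sigma(T\varphi)$ gives $\sigma(L\varphi)=\sigma(\varphi)$. Since $\sigma|_X=\nu$, it follows that $\sigma(\rho\varphi)=\ell\mu(\varphi)$, and hence $\mu(L(\rho\varphi)/\rho)=\mu(\varphi)$.
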